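# A short proof of EPPA and the Ramsey property for metric spaces with bounded perimeter and no short odd triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aranda et al. proved that Cherlin's classes $\mathcal A^\delta_{K,C}$ of finite metric spaces have the extension property for partial automorphisms (EPPA) and become Ramsey classes when linearly ordered. We give a short proof that uses no completion algorithm, no forbidden cycles, and neither the Herwig–Lascar nor the Hubička–Nešetřil theorem. Replacing each point by four points reduces both statements to ordinary metric spaces, which we then treat directly. The proof of EPPA uses no outside result. The proof of the Ramsey property uses only the Graham–Rothschild theorem.

## 1. Introduction

Fix integers $\delta,K,C$ with
$$\delta\ge 2,\qquad 1\le K\le\delta,\qquad 2\delta+K<C\le 3\delta+1 .$$
Let $\mathcal A=\mathcal A^\delta_{K,C}$ be the class of finite metric spaces with distances in $\{0,\dots,\delta\}$ in which every triangle has perimeter less than $C$, and every odd perimeter is at least $2K+1$. Triples with a repeated point satisfy these conditions automatically, so we count them as triangles too.

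An *embedding* is a distance-preserving map. For linearly ordered spaces it must also preserve the order.

A class has *EPPA* if each member $A$ is a subspace of a member $B$ such that every isometry between subspaces of $A$ extends to an isometry of $B$ onto itself.

A class of linearly ordered spaces is *Ramsey* if for all members $A,B$ and all $k\ge1$ there is a member $Z$ with $Z\to(B)^A_k$. This means that for every $k$-colouring of the embeddings $A\to Z$ there is an embedding $F\colon B\to Z$ such that the colour of $F\circ e$ is the same for all embeddings $e\colon A\to B$. Finite ordered spaces have no nontrivial automorphisms, so colouring embeddings is the same as colouring copies.

**Theorem 1** ([1, Theorems 1.1 and 1.2]). *The class $\mathcal A$ has EPPA, and the class of all linearly ordered members of $\mathcal A$ is Ramsey.*

We deduce this from the corresponding theorem for ordinary metric spaces, which we also prove.

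**Theorem 2** (Solecki [16], Vershik [17]; Nešetřil [15]). *The class of finite metric spaces with integer distances has EPPA, and the class of its linearly ordered members is Ramsey.*

### Previous proofs

The proof of Theorem 1 in [1] has three stages.

1. It designs a "magic" algorithm that completes edge-labelled graphs to members of $\mathcal A$, and proves the algorithm correct in seven lemmas.
2. It runs the algorithm backwards to obtain a finite set of obstacles to completion.
3. It applies the general theorems of Herwig–Lascar [7] and Hubička–Nešetřil [12].

As reported in [1], Coulson obtained similar results independently. The method was extended to the rest of Cherlin's catalogue of metrically homogeneous graphs in [2]. The obstacles were described explicitly in [9], using the algorithm. Konečný [13] recast the algorithm as shortest-path completion over a partially ordered semigroup, and [11] gives a combinatorial proof of a strengthened Herwig–Lascar theorem. Every proof of Theorem 1 that I know combines a completion theorem with general theorems of this kind.

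For Theorem 2, the simplest proofs I know are those of Hubička, Konečný and Nešetřil [10] and of Mašulović [14]. The first obtains EPPA for edge-labelled graphs and then removes non-metric cycles one length at a time. The second derives the Ramsey property from the Graham–Rothschild theorem by way of partial orders.

### What is new

The theorems are known. The contribution is the proof, which has two new ingredients.

* **A reduction of Theorem 1 to Theorem 2** (Section 2). One explicit formula turns a set of quadruples in an arbitrary finite metric space into a member of $\mathcal A$. Only triangles have to be checked, and no incomplete structure appears. For a reader who accepts Theorem 2, this is the whole proof.
* **A one-step counting proof of EPPA for metric spaces** (Section 3.2). We list the Lipschitz functions on a space with suitable multiplicities. This embeds the space in a cube so that every partial isometry extends to a permutation of coordinates.

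Several ideas are borrowed. The number $M$ below is the least "magic distance" of [1]. The two halves of the space $A^*$ are variants of the familiar antipodal and bipartite double covers; compare [4] and the switching operation in [3]. Equalising numbers of realisations of types in order to extend partial maps goes back to Hrushovski [8] and Herwig [6]. The transfer of colourings is a pre-adjunction in the sense of [14]. Section 3.3 is essentially Mašulović's argument with the partial orders eliminated, and is included for completeness.

## 2. Reduction to ordinary metric spaces

Put $L=(C-1)/2$ and $M=\max(K,\lceil\delta/2\rceil)$. Since $2M\le\delta+K$, we have
$$K\le M\le\delta\le 2M,\qquad 2M+\delta\le 2\delta+K\le 2L. \tag{1}$$
In particular $L>\delta$.

### 2.1. From $\mathcal A$ to metric spaces

For $A\in\mathcal A$ let $A^*=A\times\{0,1,2,3\}$. Writing $a=d(x,y)$, define the distance between $(x,i)$ and $(y,j)$ as follows.

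* If $i,j\in\{0,1\}$, it is $a$ when $i=j$, and $L-a$ when $i\ne j$.
* If $i,j\in\{2,3\}$, it is $a$ when $a+i+j$ is even, and $\max(a,2K-a)$ when $a+i+j$ is odd. In the odd case we call the pair *crossed*.
* Otherwise it is $C$.

**Lemma 3.** *$A^*$ is a metric space.*

*Proof.* The distance is symmetric, is at most $C$, and vanishes exactly on the diagonal. A triangle meeting both $A\times\{0,1\}$ and $A\times\{2,3\}$ has two sides equal to $C$, so it satisfies the triangle inequalities. Now take a triangle inside one of these halves, and let $a,b,c$ be the sides of its projection to $A$.

In the first half its sides are $a,b,c$ or, up to renaming, $a,L-b,L-c$. The triangle inequalities for the latter say that $|b-c|\le a$ and $a+b+c\le 2L$. Both hold in $A$.

In the second half its sides are $a^*\ge a$, $b^*\ge b$ and $c^*\ge c$. By symmetry it suffices to show $a^*+b^*\ge c^*$. Since $a^*+b^*\ge c$, we only need $a^*+b^*\ge 2K-c$ when the third side is crossed. If another side, say the first, is also crossed, then
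$$a^*+b^*\ge 2K-a+b\ge 2K-c.$$
Otherwise exactly one side is crossed. Then $a+b+c$ is odd, so $a+b+c>2K$. ∎

### 2.2. From metric spaces to $\mathcal A$

For an arbitrary finite metric space $Z$ let
$$W(Z)=\{u=(u_0,u_1,u_2,u_3)\in Z^4:\ d(u_0,u_1)=L,\ d(u_2,u_3)=2K\}.$$
On this set consider the involution $\sigma u=(u_1,u_0,u_3,u_2)$ and the $\sigma$-invariant pseudometrics
$$\rho(u,v)=\max_{i=0,1}d(u_i,v_i),\qquad \rho'(u,v)=\max_{i=2,3}d(u_i,v_i).$$
Thus $\rho(u,\sigma u)=L$ and $\rho'(u,\sigma u)=2K$. Define three symmetric integer-valued functions:
$$
\begin{aligned}
\lambda(u,v)&=\min\bigl(\delta,\lfloor L-\rho(u,\sigma v)\rfloor\bigr),\\
\alpha(u,v)&=\lceil\rho(u,v)\rceil,\\
\beta(u,v)&=\text{the least integer } n\ge\alpha(u,v)\text{ with }\rho'(u,\sigma^n v)\le n .
\end{aligned}
$$
We give $W(Z)$ the distance
$$\boxed{\,D=\max\{\lambda,\ \min(\alpha,M),\ \min(\beta,K)\}.\,}$$
Large distances are read from $\lambda$, which controls perimeters. Small distances are read from $\beta$, which controls parity.

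**Lemma 4.** *$(W(Z),D)$ belongs to $\mathcal A$.*

*Proof.* Clearly $\alpha$ is a pseudometric. If $m=\beta(u,v)$ and $n=\beta(v,w)$, then $m+n\ge\alpha(u,w)$ and
$$\rho'(u,\sigma^{m+n}w)\le\rho'(u,\sigma^m v)+\rho'(v,\sigma^n w)\le m+n.$$
Hence $\beta$ satisfies the triangle inequality. It vanishes exactly on the diagonal, so it is a metric. The same computation around a triangle of $\beta$-perimeter $s$ gives $\rho'(u,\sigma^s u)\le s$. For odd $s$ the left side is $2K$. Therefore
$$\text{every odd $\beta$-perimeter is at least } 2K+1. \tag{2}$$

Next we have
$$\lambda(u,w)\le\lambda(u,v)+\alpha(v,w), \tag{3}$$
$$\lambda(u,v)+\lambda(v,w)+\alpha(u,w)\le 2L. \tag{4}$$
Indeed, (3) follows from $\rho(u,\sigma v)\le\rho(u,\sigma w)+\alpha(v,w)$. Inequality (4) follows from
$$\rho(u,w)\le\rho(u,\sigma v)+\rho(\sigma v,w)\le 2L-\lambda(u,v)-\lambda(v,w),$$
because the right side is an integer.

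Since $\lambda(u,u)=0$, taking $v=u$ in (3) gives $\lambda\le\alpha$. So $\lambda\le\alpha\le\beta$. Together with $K\le M$, this shows that $D\le\max(\alpha,K)$ and that, for each pair of points,
$$D>M\Rightarrow D=\lambda,\qquad D<M\Rightarrow D\ge\alpha,\qquad D<K\Rightarrow D=\beta. \tag{5}$$
Also $\min(\beta,K)\le D\le\min(\beta,\delta)$. So $D$ takes values in $\{0,\dots,\delta\}$ and vanishes exactly on the diagonal. Three conditions remain.

*Triangle inequality.* The functions $\min(\alpha,M)$ and $\min(\beta,K)$ are pseudometrics bounded by $D$. So we only need $\lambda(u,w)\le D(u,v)+D(v,w)$. If both terms on the right are at least $M$, their sum is at least $\delta$, which suffices. Otherwise, by symmetry, assume $D(v,w)<M$. Then $\alpha(v,w)\le D(v,w)$ by (5), and (3) applies.

*Perimeter bound.* If two sides of a triangle are at most $M$, its perimeter is at most $2M+\delta\le 2L$. Otherwise two sides exceed $M$ and so are given by $\lambda$. The third side is at most $\alpha$ or at most $K$. In the first case the perimeter is at most $2L$ by (4). In the second it is at most $2\delta+K\le 2L$. Finally, $2L<C$.

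*Odd perimeters.* If a triangle has perimeter less than $2K$, then all its sides are less than $K$ by the triangle inequality. By (5) they are given by $\beta$, and by (2) the perimeter is even. ∎

**Lemma 5.** *If $A\in\mathcal A$ and $F\colon A^*\to Z$ is an embedding, then*
$$F^\flat(x)=\bigl(F(x,0),F(x,1),F(x,2),F(x,3)\bigr)$$
*defines an embedding $F^\flat\colon A\to W(Z)$.*

*Proof.* Let $u=F^\flat(x)$, $v=F^\flat(y)$ and $a=d(x,y)$. The definition of $A^*$ gives $u,v\in W(Z)$ and
$$\rho(u,\sigma v)=L-a,\qquad \rho(u,v)=a,\qquad \rho'(u,\sigma^a v)=a.$$
So $\lambda$, $\alpha$ and $\beta$ all equal $a$ at $(u,v)$, and hence so does $D$. ∎

### 2.3. Proof of Theorem 1 from Theorem 2

By scaling, Theorem 2 also holds for spaces with distances in $\frac12\mathbb Z$, such as $A^*$.

*EPPA.* Given $A\in\mathcal A$, choose a finite metric space $Z\supseteq A^*$ in which every partial isometry of $A^*$ extends. By Lemmas 4 and 5, $W(Z)$ belongs to $\mathcal A$ and contains $A$, once $x$ is identified with $((x,0),\dots,(x,3))$.

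If $p$ is a partial isometry of $A$, then $p\times\mathrm{id}$ is a partial isometry of $A^*$. Extend it to an isometry of $Z$. Applying this isometry to all four coordinates gives an isometry of $W(Z)$ onto itself that extends $p$.

*Ramsey property.* Let $A,B\in\mathcal A$ be ordered and let $k\ge1$. Order $A^*$ and $B^*$ lexicographically, choose an ordered $Z$ with $Z\to(B^*)^{A^*}_k$, and order $W(Z)$ lexicographically. If an embedding $F$ of $A^*$ or $B^*$ into $Z$ preserves the order, then so does $F^\flat$.

Given a $k$-colouring of the embeddings $A\to W(Z)$, give each embedding $G\colon A^*\to Z$ the colour of $G^\flat$. Let $F\colon B^*\to Z$ be monochromatic for this colouring. For every embedding $e\colon A\to B$, the map $e\times\mathrm{id}$ is an embedding $A^*\to B^*$, and
$$F^\flat\circ e=\bigl(F\circ(e\times\mathrm{id})\bigr)^\flat .$$
So all the maps $F^\flat\circ e$ have the same colour. Hence $W(Z)\to(B)^A_k$. ∎

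## 3. Ordinary metric spaces

We now prove Theorem 2. Fix an integer $m\ge1$. All spaces in this section are finite and have distances in $\{0,\dots,m\}$. In both parts of the theorem the required space will be a cube $Q_t=\{0,\dots,m\}^t$ with the metric $\max_i|z_i-z'_i|$. Write $[t]=\{1,\dots,t\}$.

### 3.1. Lipschitz functions and their peaks

Let $\operatorname{Lip}(Y)$ be the set of functions $f\colon Y\to\{0,\dots,m\}$ with $|f(x)-f(y)|\le d(x,y)$ for all $x,y$. We order it pointwise, and write $f<h$ when $f\le h$ and $f\ne h$.

Every surjection $\varphi\colon[t]\to\operatorname{Lip}(Y)$, $i\mapsto\varphi_i$, gives a Fréchet embedding
$$E_\varphi\colon Y\to Q_t,\qquad E_\varphi(y)=(\varphi_1(y),\dots,\varphi_t(y)).$$
It preserves distances because each $\varphi_i$ is Lipschitz and each function $d(x,\cdot)$ occurs among the $\varphi_i$.

For $X\subseteq Y$ and $g\in\operatorname{Lip}(X)$, the usual least extension of $g$ is
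$$\hat g(y)=\max\bigl(\{0\}\cup\{g(x)-d(x,y):x\in X\}\bigr).$$
It belongs to $\operatorname{Lip}(Y)$ and agrees with $g$ on $X$. For $f\in\operatorname{Lip}(Y)$ we have
$$f|_X\ge g\iff f\ge\hat g. \tag{6}$$

A *peak* of $f$ is a pair $(\ell,x)$ such that $\ell=f(x)>0$ and no $y\ne x$ in the domain of $f$ satisfies $f(y)\ge\ell+d(x,y)$. We call $\ell$ its *height*. Let $P(f)$ be the set of peaks of $f$.

**Lemma 6.**

(a) *If $X\subseteq Y$ and $g\in\operatorname{Lip}(X)$, then $P(\hat g)=P(g)$.*

(b) *Distinct $f,h\in\operatorname{Lip}(Y)$ have different sets of peaks. If $f<h$, then every element of greatest height in $P(f)\triangle P(h)$ belongs to $P(h)$.*

*Proof.* (a) If $y\notin X$ and $\hat g(y)>0$, then $\hat g(x)=\hat g(y)+d(x,y)$ for some $x\in X$. So $\hat g$ has no peak outside $X$, and therefore $P(\hat g)\subseteq P(g)$.

Conversely, suppose that $x\in X$ and that $\hat g(y)\ge g(x)+d(x,y)$ for some $y\ne x$. Then $\hat g(y)>0$, so $\hat g(y)=g(x')-d(x',y)$ for some $x'\in X$. Hence
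$$g(x')\ge g(x)+d(x,y)+d(y,x').$$
This forces $x'\ne x$ and $g(x')\ge g(x)+d(x,x')$. So $g$ has no peak at $x$.

(b) Let $\ell$ be largest with $f^{-1}(\ell)\ne h^{-1}(\ell)$. Then $\ell\ge1$, and $f$ and $h$ agree wherever either exceeds $\ell$. Hence at a point $x$ with $f(x)=h(x)\ge\ell$, either both functions have a peak or neither does.

If $f(x)<h(x)=\ell$, then $(\ell,x)\in P(h)\setminus P(f)$. Indeed, if $h(y)\ge\ell+d(x,y)$ for some $y\neq x$, then $f(y)=h(y)$, and so $f(x)\ge\ell$, a contradiction. Symmetrically, if $h(x)<f(x)=\ell$, then $(\ell,x)\in P(f)\setminus P(h)$.

Thus the elements of greatest height in $P(f)\triangle P(h)$ are exactly the pairs of these two kinds. At least one exists by the choice of $\ell$, and the second kind cannot occur if $f<h$. ∎

### 3.2. EPPA

Let $Y$ have $n$ points, and put $N=|\operatorname{Lip}(Y)|$. For $X\subseteq Y$ and $g\in\operatorname{Lip}(X)$ define
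$$r(g)=\sum_{(\ell,x)\in P(g)}(n+1)^\ell .$$
Lemma 6(a) gives $r(\hat g)=r(g)$. A function has at most $n$ peaks, so Lemma 6(b) gives $r(f)<r(h)$ whenever $f<h$ in $\operatorname{Lip}(Y)$.

Let $R$ be the maximum of $r$ on $\operatorname{Lip}(Y)$. By downward recursion in $\operatorname{Lip}(Y)$, define integers $\mu(f)$ by
$$\sum_{h\ge f}\mu(h)=N^{R-r(f)}. \tag{7}$$
We claim that $0<\mu(f)\le N^{R-r(f)}$. There are fewer than $N$ functions $h>f$, and by induction each satisfies
$$0<\mu(h)\le N^{R-r(h)}\le N^{R-r(f)-1}.$$
The claim therefore follows from (7).

Let $\varphi_1,\dots,\varphi_t$ list each $f\in\operatorname{Lip}(Y)$ exactly $\mu(f)$ times, and embed $Y$ in $Q_t$ by $E_\varphi$. For $X\subseteq Y$ and $g\in\operatorname{Lip}(X)$, (6) and (7) give
$$\#\{i:\varphi_i|_X\ge g\}=N^{R-r(\hat g)}=N^{R-r(g)}. \tag{8}$$
The right side does not depend on how $X$ sits inside $Y$.

Let $p\colon X\to X'$ be an isometry between subspaces of $Y$. Then $r(g\circ p^{-1})=r(g)$. Applying (8) to $g$ and to $g\circ p^{-1}$ gives
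$$\#\{i:\varphi_i|_X\ge g\}=\#\{i:\varphi_i\circ p\ge g\}\qquad\text{for all } g\in\operatorname{Lip}(X).$$
By downward induction on $g$, the same holds with "$=g$" in place of "$\ge g$". So there is a permutation $\pi$ of $[t]$ with $\varphi_i\circ p=\varphi_{\pi(i)}|_X$ for all $i$. The isometry
$$(z_1,\dots,z_t)\mapsto(z_{\pi(1)},\dots,z_{\pi(t)})$$
of $Q_t$ sends $E_\varphi(x)$ to $E_\varphi(p(x))$ for every $x\in X$. ∎

### 3.3. The Ramsey property

A surjection $\psi\colon T\to S$ between finite linear orders is *rigid* if the map $s\mapsto\min\psi^{-1}(s)$ is increasing. Compositions of rigid surjections are rigid. We use the Graham–Rothschild theorem in its form for partitions, also called the dual Ramsey theorem.

**Theorem** (Graham–Rothschild [5]). *For all nonempty finite linear orders $S,T$ and all $k\ge1$ there is $t$ with the following property. For every $k$-colouring of the rigid surjections $[t]\to S$, there is a rigid surjection $\varphi\colon[t]\to T$ such that the colour of $\psi\circ\varphi$ is the same for all rigid surjections $\psi\colon T\to S$.*

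Let $Y$ be an ordered space. Order the pairs $(\ell,x)$ lexicographically. For distinct $f,h\in\operatorname{Lip}(Y)$, put $f\prec h$ if the largest element of $P(f)\triangle P(h)$ belongs to $P(h)$. By Lemma 6(b), this is a linear order extending the pointwise order. Rigidity will refer to $\prec$.

Order $Q_t$ by letting $z$ precede $z'$ if $z_i>z'_i$ at the first coordinate $i$ where they differ.

**Claim 1.** *If $\varphi\colon[t]\to\operatorname{Lip}(Y)$ is a rigid surjection, then $E_\varphi$ preserves the order.*

Let $x<y$ in $Y$. The indicator function $\mathbf 1_x$ belongs to $\operatorname{Lip}(Y)$, and its only peak is $(1,x)$. If $f\prec\mathbf 1_x$, then every peak of $f$ has the form $(1,w)$ with $w<x$. A nonzero function has a peak wherever it attains its maximum, so $f(x)=f(y)=0$.

Thus $\mathbf 1_x$ is the $\prec$-least function taking different values at $x$ and $y$. By rigidity, the first $i$ with $\varphi_i(x)\ne\varphi_i(y)$ has $\varphi_i=\mathbf 1_x$. Hence $E_\varphi(x)$ precedes $E_\varphi(y)$.

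**Claim 2.** *If $e\colon X\to Y$ is an embedding of ordered spaces, then $\psi_e(f)=f\circ e$ defines a rigid surjection $\psi_e\colon\operatorname{Lip}(Y)\to\operatorname{Lip}(X)$.*

Regard $e$ as an inclusion. By (6), the $\prec$-least preimage of $g$ is $\hat g$. By Lemma 6(a), $g\prec h$ implies $\hat g\prec\hat h$. This proves the claim.

Now let ordered spaces $X,Y$ and $k\ge1$ be given. Take $t$ from the Graham–Rothschild theorem for $S=\operatorname{Lip}(X)$ and $T=\operatorname{Lip}(Y)$. Given a $k$-colouring of the embeddings $X\to Q_t$, give each rigid surjection $\theta\colon[t]\to S$ the colour of $E_\theta$, which is an embedding by Claim 1.

Let $\varphi\colon[t]\to T$ be the rigid surjection supplied by the theorem. Then $E_\varphi\colon Y\to Q_t$ is an embedding, and for every embedding $e\colon X\to Y$ we have
$$E_\varphi\circ e=E_{\psi_e\circ\varphi}.$$
By Claim 2, these maps all have the same colour. So $Q_t\to(Y)^X_k$. This completes the proof of Theorem 2, and hence of Theorem 1. ∎
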